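# The Horrocks theorem and homotopy invariance for K₂ of all Chevalley groups of rank at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Φ be any irreducible root system of rank at least 3. We strengthen the local-global principle for the Steinberg group St(Φ, A[t]): an element is constant as soon as it is regular at t = ∞ locally on A. This gives the Horrocks theorem for K₂(Φ, –) over every commutative ring. We deduce that K₂(Φ, R[t]) = K₂(Φ, R) for every unramified regular ring R and every smooth algebra R over a Prüfer domain.

## 1. Introduction

Let Φ be a reduced irreducible root system of rank ≥ 3, and let G be the simply connected Chevalley group of type Φ. For a commutative ring A, let π: St(A) → G(A) be the canonical map from the Steinberg group. Its image is E(A) and its kernel is K₂(A).

### Previous results

Lavrenov and Sinchuk [LS1] proved that K₂ is central in type D_ℓ. They deduced this from a local-global principle for simply-laced Φ: an element g ∈ St(A[t]) with g(0) = 1 is trivial if it is trivial in St(A_𝔪[t]) for all maximal ideals 𝔪. The symplectic analogue is in [L2]. The best results I know of are the following.

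* **Centrality** holds for every Φ of rank ≥ 3 [vdK, L1, S1, LS1, V1, LSV1]. Voronetsky [V3] extended it to isotropic reductive groups.
* **The Horrocks theorem** says that St(A[t]) and St(A[t⁻¹]) embed in St(A[t, t⁻¹]) and meet in St(A). It is known in type A_{≥4} (Tulenbaev [Tu]), in type D_{≥7} when 2 is invertible [LS2], and for domains in types D_{≥5}, E₆, E₇ (Sinchuk [S2]).
* **Homotopy invariance**, K₂(R[t]) = K₂(R), is known in types A_{≥4}, D_{≥5}, E₆, E₇ when R is a regular ring containing a field or a polynomial ring over a Dedekind domain [LSV2, S2]. For a field R it is known in all types [Re].

Lavrenov, Sinchuk and Voronetsky [LSV2, §1] expected homotopy invariance for regular rings containing a field in every type of rank ≥ 3. It fails in rank 2 [We]. For recent graded and Laurent polynomial variants of the above results, see [Bh].

### New results

**Theorem 1.** *Let Φ have rank ≥ 3 and let A be any commutative ring.*

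*(a) An element g ∈ St(A[t]) lies in St(A) if and only if, for every maximal ideal 𝔪, its image in St(A_𝔪((t⁻¹))) comes from St(A_𝔪[[t⁻¹]]).*

*(b) The groups St(A[t]) and St(A[[t⁻¹]]) embed in St(A((t⁻¹))) and meet in St(A). The same holds for St(A[t]) and St(A[t⁻¹]) in St(A[t, t⁻¹]). In particular, St(A[t]) → St(A[t]_f) is injective for every monic f.*

Part (a) contains the local-global principle of [LS1]. It has a much weaker hypothesis and no restriction on the type.

**Theorem 2.** *Let Φ have rank ≥ 3. Suppose that the localisation of R at each maximal ideal is a filtered colimit of smooth algebras over a valuation ring. Then*

$$K_2(R[t_1,\dots,t_n])=K_2(R)\qquad\text{for all } n.$$

This applies to smooth algebras over Prüfer domains. By Popescu's theorem [Po], it also applies to every regular ring containing a field, and more generally to every regular ring whose local rings are unramified. Thus it confirms the expectation of [LSV2].

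To my knowledge, both theorems are new in types **A₃, D₄, E₈, B_ℓ, C_ℓ and F₄**. In the remaining types, Theorem 1 removes the earlier restrictions on A, and Theorem 2 enlarges the class of rings.

**Corollary 3.** *Let Φ have rank ≥ 3.*

*(a) If O is a finite field or the ring of integers of a number field, then G(O[t₁, …, t_n]) is finitely presented.*

*(b) If R is a semilocal regular domain containing a field, then K₂(R) → K₂(Frac R) is injective.*

For example, SL₄(ℤ[t₁, …, t_n]) and Sp₆(ℤ[t₁, …, t_n]) are finitely presented. In rank 2, G(ℤ[t]) is not [MW].

### Method

The proofs of the Horrocks theorem in [Tu, S2] conjugate by minuscule cocharacters and use special presentations of relative Steinberg groups. We instead allow rational powers of t, so that conjugation by a cocharacter can be carried out in small steps (§4). This produces a central extension of a congruence subgroup (§5). Contractibility of the Bruhat–Tits building over the residue field turns that extension into a covering space which detects K₂ (§6).

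Several ideas are borrowed. Section 3 is a version of Voronetsky's root elimination [V1, V2, V3, LSV1] and of the lifting and gluing arguments in [Tu, LSV2]; we prove the form we need. The double ring in §5 goes back to Stein, Keune and Loday. Section 8 uses the inductions of Lequain–Simis [LeS] and Lindel [Li].

## 2. Preliminaries

We write ${}^g x=gxg^{-1}$, and $x_\alpha(a)$ for root elements of both St and G. Let T be the split maximal torus of G. Fix a closed embedding of G in a special linear group under which T is diagonal. The functors St, G and K₂ commute with filtered colimits. In St, the usual element $h_\beta(u)$ conjugates $x_\alpha(a)$ to $x_\alpha(u^{\alpha(\beta^\vee)}a)$.

For an ideal I of a ring B, let St(B, I) be the normal closure in St(B) of all $x_\alpha(I)$. It equals the kernel of St(B) → St(B/I). Put

$$E(B,I)=\pi\,\mathrm{St}(B,I),\qquad NK_2(A)=K_2(A[t])\cap \mathrm{St}(A[t],tA[t]).$$

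We use the following known results, together with facts on buildings recalled in §6.

**(Q1)** K₂(B) is central in St(B) for every commutative ring B. See [LSV1, §1].

**(Q2)** For a field k we have K₂(k[t]) = K₂(k) [Re], and this group is generated by Steinberg symbols.

**(Q3)** Let (A, 𝔪) be local, and put E\*(B) = ker(E(B) → E(B/𝔪B)) for an A-algebra B. Then

$$E^*(A[t,t^{-1}])=E^*(A[t])\,E^*(A[t^{-1}]).$$

This is proved in [St1, §5], following Suslin and Abe. By (Q2), K₂(A[t]) → K₂((A/𝔪)[t]) is onto, so E\*(A[t]) = E(A[t], 𝔪A[t]).

Call Σ ⊂ Φ *unipotent* if it lies in an open half-space and contains every root iβ + jγ with β, γ ∈ Σ and i, j positive integers. The group $U_\Sigma(I)=\langle x_\beta(I):\beta\in\Sigma\rangle$ embeds in G. It is presented by additivity and one commutator relation for each unordered pair of roots in Σ, since these relations bring every word to ordered form. We refer to this argument as *collection*.

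For a subspace L and a root ε ∉ L, the set

$$\Sigma(L,\varepsilon)=\Phi\cap(L+\mathbb R_{>0}\varepsilon)$$

is unipotent. Root elements with roots in L normalise the corresponding groups $U_\Sigma(I)$.

A *plane* is a two-dimensional subspace spanned by roots. It is *irreducible* if its roots form A₂ or B₂; the type G₂ does not occur. The roots not orthogonal to a given root ε span the whole space. Hence **every root lies in at least two irreducible planes**.

In an irreducible plane, ε is a non-simple positive root for some base (β, γ) with |β| ≥ |γ|. For this base

$$[x_\beta(b),x_\gamma(c)]=x_{\beta+\gamma}(\pm bc)\,x_{\beta+2\gamma}(\pm bc^2),\tag{2.1}$$

where the last factor is absent in A₂. Solving (2.1) for the ε-factor is called *expanding* $x_\varepsilon$ in that plane. The resulting word involves no root ±ε.

Put $z_\alpha(a,r)={}^{x_{-\alpha}(r)}x_\alpha(a)$. Part (b) of the next lemma is classical (Stein, Tits, Vaserstein).

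**Lemma 2.1.** *Let I be an ideal of B.*

*(a) For each α there is a set Σ = Σ(ℝα, γ) with the following property. For a ∈ I and $y\in\langle x_{\pm\alpha}(B)\rangle$, the element ${}^y x_\alpha(a)$ is a product of elements ${}^v x_\varepsilon(b)$ with $v\in U_\Sigma(B)$, ε ∈ ±Σ and b ∈ I.*

*(b) St(B, I) is generated by the $z_\alpha(a,r)$ with a ∈ I and r ∈ B.*

*Proof.* (a) Expand $x_\alpha(a)$ by (2.1) with c = 1. The element y normalises $U_\Sigma(B)$ and $U_{\pm\Sigma}(I)$.

(b) Let Z be the group generated by these elements, and let $Z_0\subset Z$ be generated by all $x_\varepsilon(I)$. Then ${}^{x_\beta(s)}Z_0\subset Z$, and

$${}^{x_\beta(s)}z_\alpha(a,r)\in Z_0\,z_\alpha(a,r)\qquad(\beta\ne\pm\alpha).$$

Conjugation by $x_{-\alpha}(s)$ gives $z_\alpha(a,r+s)$. For conjugation by $x_\alpha(s)$, it suffices to show that the elements ${}^v x_\varepsilon(b)$ in (a) lie in Z. This is clear if ε ∈ Σ. Otherwise −ε ∈ Σ. Since |Σ| ≤ 3, we can write $v=x_\beta(s)x_{\beta'}(s')x_{-\varepsilon}(r)$ with β, β′ ≠ ±ε, and the two inclusions above apply. Thus Z is normal. ∎

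## 3. Localisation and gluing

Let J be a commutative K-algebra, not necessarily unital. Define St(J) by the usual generators and relations. Call J *factorable* if:

* every finite subset of J lies in uJ for some u ∈ J;
* whenever ux = 0 in J, we can write u = u′u″ in J with u″x = 0.

Let J be factorable and d ∈ {1, 2}. Then every finite subset lies in some $u^dJ$. Moreover,

$$\text{a function } f \text{ on } J\times J \text{ with } f(au,c)=f(a,u^dc) \text{ depends only on } a^dc.\tag{3.1}$$

Indeed, after extracting a common factor of the first arguments, we must compare f(u, x) and f(u, x′) when $u^d(x-x')=0$. Applying the second axiom d times gives u = u′u″ with $u''^d(x-x')=0$. Both values then equal $f(u',u''^dx)$.

**Proposition 3.1.** *If J is factorable, then St(K) acts on St(J), with $x_\alpha(r)$ acting on $x_\beta(J)$ for β ≠ −α by the commutator formula. Moreover, St(K ⋉ J) = St(J) ⋊ St(K).*

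*Proof.* Fix a root δ. Call a pair of linearly independent roots *critical* if δ lies in the interior of the plane cone they span. Let Γ be the group generated by the $x_\beta(J)$ with β ≠ δ, subject to additivity and the commutator relations for non-critical independent pairs. We first show that Γ = St(J).

For a critical pair (β, γ), write the commutator formula for ${}^{x_\beta(b)}x_\gamma(c)$ with the δ-factor, possibly trivial, in the last place. Let $y_{\beta,\gamma}(b,c)\in\Gamma$ be the element which, put in that place, makes the formula true in Γ. Let Y be the group generated by these elements. By (2.1), its image in G(K ⋉ J) is $x_\delta(J)$.

*Step 1: Y acts on $x_\varepsilon(J)$, for ε ≠ ±δ, as its image in G does.*

Let $y=y_{\beta,\gamma}(b,c)$, and let Π be the plane of β and γ. Suppose that ε ∉ Π. Then $U_{\Sigma(\Pi,\varepsilon)}(J)$ embeds in Γ, and each letter of y acts on it as in G, because no critical pair is involved.

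If ε ∈ Π, expand $x_\varepsilon$ in another irreducible plane, using a base (η₁, η₂). The previous case applies to every letter of the expansion. The resulting computation takes place in $U_\Sigma(J)$, where Σ consists of the roots other than δ in the cone spanned by η₁, η₂, δ. This set contains no critical pair, since δ spans an extreme ray of the cone. Step 1 follows.

*Step 2: there is a subgroup Y₀ ⊂ Y which maps isomorphically onto $x_\delta(J)$ and contains the $y_{\beta,\gamma}(b,c)$ for one ordering of each critical pair.*

Granting this, define $x_\delta(J)\subset\Gamma$ to be Y₀. Step 1 and collection give all the missing relations, so Γ = St(J).

It suffices to prove Step 2 in rank 3. Indeed, any two irreducible planes through δ span an irreducible subsystem of rank 3, and so they define the same subgroup Y₀. There are three cases.

(i) *Φ = A₃, or δ is short in B₃, or δ is long in C₃.* In standard coordinates write δ = ζ(e₁), where ζ(σ) is σ − e₄, σ or 2σ, respectively. Put d = 1, 1, 2, respectively. Let σ range over {e₂, e₃} for A₃ and over {±e₂, ±e₃} otherwise. The critical pairs are (e₁ − σ, ζ(σ)) and, outside A₃, (e₁ − σ, e₁ + σ). Denote the corresponding elements of Y by $y_\sigma$ and $\kappa_\sigma$.

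For ρ ⊥ σ in the same range, put

$$p=x_{e_1-\sigma}(a),\qquad q=x_{\sigma-\rho}(b),\qquad z=x_{\zeta(\rho)}(c).$$

Then pq = qrp with $r=x_{e_1-\rho}(\pm ab)$, and p commutes with z. Hence ${}^p({}^qz)={}^q({}^rz)$. Let

$$\Sigma=\Phi\cap\{\zeta(\rho),\ \zeta(\sigma),\ \sigma+\rho,\ e_1+\rho,\ e_1+\sigma\}.$$

By Step 1, Y normalises $U_\Sigma(J)$ and commutes with q. Also $Y\cap U_\Sigma(J)=1$, as one sees in G. Both sides of the identity lie in $U_\Sigma(J)\rtimes Y$, and comparing their Y-components gives

$$y_\sigma(a,\pm b^dc)=y_\rho(\pm ab,c),\tag{3.2}$$

with signs independent of a, b, c.

It follows that $y_\sigma(au,c)=y_\sigma(a,u^dc)$. Further, $y_\sigma(a,c)$ is additive in c, being the Y-component of ${}^p x_{\zeta(\sigma)}(c)$. By (3.1), the values of $y_\sigma$ form a subgroup Y₀ mapping isomorphically onto $x_\delta(J)$. By (3.2), this subgroup is independent of σ.

Outside A₃, conjugating $x_{\zeta(\sigma)}(c)$ by $x_{e_1-\sigma}(a+a')$ in two steps gives

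$$y_\sigma(a+a',c)=y_\sigma(a,c)\,\kappa_\sigma(a,\pm a'c^{3-d})\,y_\sigma(a',c).$$

So $\kappa_\sigma$ also takes values in Y₀.

(ii) *δ is long in B₃.* The irreducible planes through δ are two of type A₂ and one of type B₂. Apply (i) to the subsystem A₃ of long roots. This gives a subgroup Y₀ which works for both A₂-planes.

(iii) *δ = e₁ + e₂ in C₃.* Again there are two A₂-planes and one B₂-plane. Expanding $x_{2e_2}$ in the plane of e₂ and e₃ shows that it commutes with $x_{2e_1}$. So the root subgroups for 2e₁, 2e₂, 2e₃, e₁ + e₃, e₂ + e₃ generate an abelian group which embeds in G, commutes with Y, and meets Y trivially.

Conjugate $x_{2e_3}(c)$ by the commuting elements $x_{e_1-e_3}(a)$ and $x_{e_2-e_3}(b)$ in both orders. Comparing Y-components gives

$$y_{e_1-e_3,\,e_2+e_3}(a,\pm bc)=y_{e_2-e_3,\,e_1+e_3}(b,\pm ac).$$

As in (i), we obtain a subgroup Y₀ which works for both A₂-planes.

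In (ii) and (iii) it remains to treat a critical pair (β, γ) in the B₂-plane Π. We use induction on the angle between β and γ. Expand $x_\gamma(c)$ in another irreducible plane, with base (η₁, η₂), and conjugate each letter by $x_\beta(b)$. Only non-critical relations are needed for this. The result is a word whose roots lie in the set Σ of roots other than β in the cone spanned by β, η₁, η₂.

A critical pair in Σ either lies in another plane, or lies in Π and has a smaller angle. So $U_\Sigma(J)$, with δ-subgroup Y₀, embeds in Γ. The relation for (β, γ) therefore holds in Γ, because it holds in G. This completes Step 2.

*Step 3: the action.* Let α = −δ and r ∈ K. A non-critical pair of independent roots different from δ lies, together with α, in a positive system. Hence the commutator formula for conjugation by $x_\alpha(r)$ defines a homomorphism St(J) = Γ → St(J).

These endomorphisms are additive in r. To check the commutator relation for two roots in a plane Π, evaluate it on the $x_\varepsilon(J)$ with ε ∉ Π. These generate St(J), by expansion. They lie in the groups $U_{\Sigma(\Pi,\varepsilon)}(J)$, on which the action is the one in G. So St(K) acts.

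Finally, $U_\Sigma(K\ltimes J)=U_\Sigma(J)\rtimes U_\Sigma(K)$ for unipotent Σ. Hence the elements $x_\alpha(a)x_\alpha(r)$ of St(J) ⋊ St(K) satisfy the Steinberg relations of K ⋉ J. This gives an inverse to the natural map St(J) ⋊ St(K) → St(K ⋉ J). ∎

We obtain factorable algebras from ultrapowers. Fix a non-principal ultrafilter on ℕ and denote ultrapowers by a star. There is a natural map St(B\*) → St(B)\*, so St(B) → St(B\*) is injective.

Let h ∈ B. For ω ∈ ℕ\* we have an element $h^\omega\in B^*$. Let J(B, h) be the B\*-module with generators $e_\omega$, for infinite ω ∈ ℕ\*, and relations $e_{\omega+\eta}=h^\eta e_\omega$ for η ∈ ℕ\*. It is the direct limit of the free modules $B^*e_\omega$. Put $e_\omega e_\nu=e_{\omega+\nu}$. Since h acts bijectively, J(B, h) is a $B_h$-algebra.

This algebra is factorable. A finite subset lies in some $B^*e_\omega$, so it has the common factor $e_{\lfloor\omega/2\rfloor}$. If $(be_\omega)(b'e_\omega)=0$, then $bb'h^{2\omega-\nu}=0$ for some infinite ν ≤ ω. Take η = ⌊ν/2⌋, $u'=e_\eta$ and $u''=be_{\omega-\eta}$.

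The rule $e_\omega\mapsto h^\omega$ defines an algebra map J(B, h) → B\*. It is injective if h is not a zero divisor.

**Proposition 3.2.** *Let g ∈ St(A[t]) with g(0) = 1, and let h ∈ A.*

*(a) If g is trivial over $A_h$, then g(hⁿt) = 1 for large n.*

*(b) If g is trivial over $A_{\mathfrak m}$ for all maximal ideals 𝔪, then g = 1.*

*(c) If NK₂(A) = 1, then NK₂ vanishes on every localisation of A.*

*Proof.* Put $I=tA_h[t]$ and B = A ⋉ I. Then B is the direct limit of copies of A[t] under t ↦ ht, and $B_h=A_h\ltimes I=A_h[t]$. Let J = J(B, h). The rule $a\mapsto (a/h^\omega)e_\omega$ is an $A_h$-algebra map I → J. The composite B → A ⋉ J → B\* is the diagonal map. By Proposition 3.1,

$$\mathrm{St}(A\ltimes J,J)=\mathrm{St}(J)=\mathrm{St}(A_h\ltimes J,J).$$

(a) The element g dies in $\mathrm{St}(A_h\ltimes J)$, hence in St(A ⋉ J), hence in St(B\*), and hence in St(B). This is the assertion.

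(b) Choose elements $h_i$ generating the unit ideal such that g is trivial over each $A_{h_i}$. Apply (a) to g(y + t)g(y)⁻¹ over A[y]. We get $g(y+h_i^nt)=g(y)$ for large n. Writing $1=\sum c_ih_i^n$ and telescoping gives g(t) = g(0).

(c) It suffices to treat $A_h$. Let $g'\in NK_2(A_h)$. Send it to St(J), then to St(B\*), and represent the result by a sequence $(g_i)$ in St(B). Almost every $g_i$ maps to g′. For such i, the element $g_i\,g_i(0)^{-1}$ also maps to g′. It lies in K₂(B) ∩ St(B, I), because I embeds in $B_h$. That group is a direct limit of copies of NK₂(A), so it is trivial. ∎

**Proposition 3.3.** *Let B → B′ be a ring map and h ∈ B. Suppose that h is not a zero divisor in B or B′, and that B/hB ≅ B′/hB′. Then every g ∈ St(B′) which dies in $\mathrm{St}(B'_h)$ is the image of an element of St(B) which dies in $\mathrm{St}(B_h)$.*

*Proof.* Put K = B\*, K′ = (B′)\*, J = J(B, h) ⊂ K and J′ = J(B′, h) ⊂ K′. Since B/hⁿB ≅ B′/hⁿB′ for all n, we have K/J ≅ K′/J′. So the sum maps K ⋉ J′ → K′ and $K_h\ltimes J'\to K'_h$ are onto, with kernel {(a, −a) : a ∈ J}.

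Let ι: St(J) → St(J′) and $\partial:\mathrm{St}(J)\to\mathrm{St}(K_h)$ be the natural maps. Both are $\mathrm{St}(K_h)$-equivariant, and ∂w acts on St(J′) as conjugation by ιw. To see this, compare the actions of an element $x_\alpha(r)$ on the generators $x_\beta$ with β ≠ −α.

Hence the elements ι(w)⁻¹∂(w) form a normal subgroup of $\mathrm{St}(J')\rtimes\mathrm{St}(K_h)$. By Proposition 3.1, this subgroup is the kernel of the map to $\mathrm{St}(K'_h)$.

Write the image of g in St(K′) as vu, with v ∈ St(J′) and u ∈ St(K). Then there is w ∈ St(J) with v = ι(w)⁻¹, and with u = ∂w in $\mathrm{St}(K_h)$. So w⁻¹u ∈ St(K) maps to g in St(K′) and dies in $\mathrm{St}(K_h)$. Almost every term of a sequence in St(B) representing w⁻¹u has the required properties. ∎

## 4. Rational powers of t

Let $R=A[t^{\mathbb Q}]$. Let R₊ and R₋ be its subrings with non-negative and non-positive exponents. Using the constant term map R₊ → A, put

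$$C=C(A)=\ker\big(K_2(R_+)\to K_2(A)\big).$$

This is a central subgroup of St(R₊). It is the direct limit of copies of NK₂(A) under the substitutions $t\mapsto t^e$.

**Lemma 4.1.** *An element of C(A) which dies in every $C(A_{\mathfrak m})$ is trivial.*

*Proof.* Represent it by g ∈ NK₂(A). Each maximal ideal has a neighbourhood over which some $g(t^e)$ is trivial. By quasi-compactness one e works everywhere. Apply Proposition 3.2(b). ∎

Let $Q^\vee$ be the coroot lattice, and put $\mathfrak a=Q^\vee\otimes\mathbb R$ and $\mathfrak a_{\mathbb Q}=Q^\vee\otimes\mathbb Q$. Each $\lambda\in\mathfrak a_{\mathbb Q}$ gives an element $t^\lambda\in T(R)\subset E(R)$. Write $\tau_\lambda$ for conjugation by it, so that

$$\tau_\lambda x_\alpha(at^r)=x_\alpha(at^{r+\alpha(\lambda)}).$$

From now on a *word* is a formal product of letters $x_\alpha(at^r)$ with a ∈ A and r ∈ ℚ. The map $\tau_\lambda$ acts on words letter by letter. A word w is *non-negative at λ* if all exponents in $\tau_\lambda w$ are ≥ 0. In that case $\tau_\lambda w$ defines an element of St(R₊).

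**Lemma 4.2.** *Let w be non-negative at λ and at μ. Suppose that $\pi(\tau_\lambda w)$ and $\pi(\tau_\mu w)$ lie in G(A). Then $\tau_\lambda w=\tau_\mu w$ in St(R₊).*

*Proof.* Write $\tau_\lambda w=\prod x_{\alpha_i}(a_it^{p_i})$ and $\tau_\mu w=\prod x_{\alpha_i}(a_it^{q_i})$. Then $q_i-p_i=\alpha_i(\nu)$, where ν = μ − λ. The substitutions $t\mapsto t^e$ are automorphisms of R₊. So we may assume that the $p_i,q_i$ are integers and that $\nu\in Q^\vee$. Put

$$g(u,v)=\prod x_{\alpha_i}(a_iu^{p_i}v^{q_i})\in\mathrm{St}(A[u,v]).$$

We must show that g(t, 1) = g(1, t) in St(R₊).

After inverting v, the matrix πg(u, v) is the conjugate by ν(v) of the constant matrix πg(uv, 1). So it does not depend on u. By symmetry it does not depend on v. Multiply w by the inverse of its subword consisting of the letters with $p_i=q_i=0$. We may then assume that g ∈ K₂(A[u, v]) and g(0, 0) = 1.

The letters surviving in g(0, v) have $\alpha_i(\nu)=q_i\ge0$. Those with $\alpha_i(\nu)=0$ have product 1, and they normalise $U_\Sigma(A[v])$ for Σ = {α : α(ν) > 0}. Thus $g(0,v)\in U_\Sigma(A[v])\cap K_2(A[v])=1$. Similarly g(u, 0) = 1.

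Over A[u, v, z, z⁻¹], the elements g(zu, v) and g(u, zv) are conjugate by a lift of ν(z). By (Q1) they are equal there. Apply Proposition 3.2(a) to their quotient, with variable u and h = z. For large n,

$$g(z^{n+1}u,v)=g(z^nu,zv)\quad\text{in }\mathrm{St}(A[u,v,z]).$$

Hence $g(t^{i+1},t^j)=g(t^i,t^{j+1})$ for i ≥ n and j ≥ 0. By symmetry, after enlarging n, the same holds for i ≥ 0 and j ≥ n. Chaining these equalities along i + j = 2n gives $g(t^{2n+1},1)=g(1,t^{2n+1})$. Now rescale t. ∎

**Until the end of §6, (A, 𝔪, k) is a local ring.** Put N = E\*(R) and N₋ = N ∩ G(R₋). Applying (Q3) to the variables $t^{1/e}$ gives N = E(R₊, 𝔪R₊)E(R₋, 𝔪R₋). Since G(R₊) ∩ G(R₋) = G(A), it follows that

$$N=E(R,\mathfrak mR),\qquad N_-=E(R_-,\mathfrak mR_-),\qquad E(R)\cap G(R_-)=E(R_-).\tag{4.1}$$

For the last equality we also use G(k[s]) = E(k[s]), which holds because k[s] is Euclidean.

A *factorisation* of n ∈ N is an equation n = π(w)v, where w is a word and v ∈ G(R). Its *domain* is the set of $\lambda\in\mathfrak a_{\mathbb Q}$ such that w is non-negative at λ and $\tau_\lambda v\in G(R_-)$. Looking at matrix entries, we see that the domain is cut out by finitely many non-strict rational affine inequalities.

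**Lemma 4.3.** *Let n ∈ N. Every point of 𝔞 has a neighbourhood whose rational points are covered by finitely many domains of factorisations of n.*

*Proof.* Put ‖λ‖ = max_α |α(λ)|. Choose e with $n\in E(A[t^{\pm1/e}])$, and let λ ∈ 𝔞. By Dirichlet's approximation theorem, there are a positive multiple q of e and a point $\mu\in q^{-1}Q^\vee$ with ‖λ − μ‖ < 1/(3q).

Put $s=t^{1/q}$. By (Q3),

$$\tau_\mu n=u\,g\,v,$$

where u ∈ E(A[s], sA[s]), v ∈ E(A[s⁻¹], s⁻¹A[s⁻¹]), and g ∈ G(A) is congruent to 1 modulo 𝔪.

By Lemma 2.1(b), u is a product of elements $z_\alpha(f,r)$ with f ∈ sA[s] and r ∈ A[s]. Expand $x_\alpha(f)$ by (2.1) with $c=s^{1/3}$, and conjugate each letter by $x_{-\alpha}(r)$. This shows that u = π(w₊) for a word w₊ all of whose exponents are ≥ 1/(3q). Likewise, v is given by a word all of whose exponents are ≤ −1/(3q).

Let 𝔠 be a closed Weyl chamber, with corresponding unipotent groups $U^\pm$. Since g ≡ 1 modulo 𝔪, we can write g = g₊g₋ with g₊ ∈ U⁺(A) and g₋ ∈ T(A)U⁻(A). Write g₊ as a word in positive root elements. The factorisation

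$$n=\pi\big(\tau_{-\mu}(w_+g_+)\big)\cdot\tau_{-\mu}(g_-v)$$

has in its domain every rational point μ + ε with ε ∈ 𝔠 and ‖ε‖ ≤ 1/(3q). As 𝔠 varies, these sets cover the rational points of a neighbourhood of λ. ∎

Let Ω be the quotient of St(R₊) × G(R₋) by the relations (gx, v) ∼ (g, π(x)v) for x ∈ St(A). It carries a left action of St(R₊) and a commuting right action of G(R₋). Map Ω to G(R) by [g, v] ↦ π(g)v. Since G(R₊) ∩ G(R₋) = G(A), the group C acts simply transitively on every non-empty fibre.

Let 𝒩 ⊂ Ω be the preimage of N. It maps onto N. Put ω₀ = [1, 1].

**Proposition 4.4.** *The group $\mathfrak a_{\mathbb Q}$ acts on 𝒩 by C-equivariant maps $\Theta_\lambda$ which cover $\tau_\lambda$ and fix ω₀. Moreover,*

$$\Theta_\lambda(w\cdot\omega\cdot v)=\tau_\lambda w\cdot\Theta_\lambda(\omega)\cdot\tau_\lambda v\tag{4.2}$$

*whenever the word w is non-negative at 0 and λ, both v and $\tau_\lambda v$ lie in G(R₋), and π(w)v ∈ N.*

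*Proof.* Fix n ∈ N, and let $L_\lambda$ be the fibre of Ω over $\tau_\lambda n$. A factorisation n = π(w)v defines, on its domain, a section

$$\lambda\mapsto[\tau_\lambda w,\tau_\lambda v]\in L_\lambda .$$

Two such sections differ by a constant element of C on their common domain. Indeed, let (w′, v′) be a second factorisation, and let λ, μ lie in both domains. Lemma 4.2 applies to the word w⁻¹w′. So $\tau_\lambda(w^{-1}w')=\tau_\mu(w^{-1}w')=cx$ with c ∈ C and x ∈ St(A). At both points, the second section is c times the first.

Thus, when λ and μ lie in one domain, there is a well-defined C-equivariant bijection $L_\lambda\to L_\mu$ preserving the sections. For arbitrary rational λ and μ, use Lemma 4.3 and compactness to cut the segment [λ, μ] at rational points into pieces lying in domains. Compose the bijections for these pieces. Passing to common refinements shows that the result $\theta_{\lambda\mu}$ does not depend on the subdivision.

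A rational triangle is also covered by finitely many domains. Their bounding hyperplanes cut it into rational convex polygons, each lying in one domain. Transport around each polygon is trivial. Hence $\theta_{\mu\nu}\theta_{\lambda\mu}=\theta_{\lambda\nu}$.

Define $\Theta_\lambda$ to be $\theta_{0\lambda}$ on the fibre over n. The factorisations of $\tau_\lambda n$ are the translates of those of n, so $\Theta_\mu\Theta_\lambda=\Theta_{\lambda+\mu}$. The trivial factorisation of 1 shows that ω₀ is fixed.

Finally, let w and v be as in (4.2). A factorisation (w₁, v₁) of n valid on a piece of [0, λ] gives the factorisation (ww₁, v₁v) of π(w)nv, valid on the same piece. This proves (4.2). ∎

## 5. A central extension of N

**Proposition 5.1.** *There are a central extension 1 → C → Ñ → N → 1 and an action of E(R) on Ñ, lifting conjugation, with the following properties.*

*(a) Each n ∈ N acts as conjugation by any of its lifts.*

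*(b) There is an E(R₋)-equivariant homomorphic section s: N₋ → Ñ. If v and $\tau_\lambda v$ both lie in N₋, then $s(\tau_\lambda v)={}^{t^\lambda}s(v)$.*

*(c) There is a St(R₊)-equivariant homomorphism j: St(R₊, 𝔪R₊) → Ñ which lifts π and is the identity on C ∩ St(R₊, 𝔪R₊). For a ∈ 𝔪 and r = α(λ) ≥ 0,*

$$j(x_\alpha(at^r))={}^{t^\lambda}s(x_\alpha(a)).$$

*Proof.* Let $D=A\times_kA$, with projections p₁ and p₂.

*Step 1: $\mathrm{St}(D[t^{\mathbb Q}])$ acts on 𝒩.* The group St(D) acts by

$$X_\alpha(d)\,\omega=x_\alpha(a)\cdot\omega\cdot x_\alpha(-a'),\qquad d=(a,a').$$

By (4.2), $X_\alpha(d)$ commutes with $\Theta_\lambda$ when α(λ) = 0. So the operator

$$X_\alpha(dt^r)=\Theta_\lambda X_\alpha(d)\Theta_{-\lambda},\qquad \alpha(\lambda)=r,$$

is well defined, and it is additive in d. Two independent roots can be given arbitrary rational values at a single λ. Hence these operators satisfy the commutator relations for independent roots and monomial arguments.

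Next, $y=X_\alpha(dt^r)$ commutes with $X_\alpha(d't^{r'})$. To see this, expand the latter by (2.1) with c = 1. Then y commutes with every letter, unless the plane is B₂ and α = β + γ. In that case y commutes with the letters $X_\beta$ and $X_{\beta+2\gamma}$. It changes $X_\gamma$ by a factor $X_{\beta+2\gamma}$, which commutes with $X_\beta$ and $X_\gamma$. So y still fixes the commutator in (2.1), and the claim follows.

We can therefore extend $X_\alpha$ additively to $D[t^{\mathbb Q}]$. Collection with monomial letters shows that all the Steinberg relations hold.

The resulting action commutes with C and covers $n\mapsto \pi p_1(g)\,n\,\pi p_2(g)^{-1}$. The diagonal subgroup St(R) fixes ω₀.

Put M = ker p₂ and M′ = ker p₁ in $\mathrm{St}(D[t^{\mathbb Q}])$. By Lemma 2.1(b) and the identity (r′, r) = (r′ − r, 0) + (r, r), the group M is generated by the elements

$$z_\alpha\big((\xi,0),(r,r)\big),\qquad \xi\in\mathfrak mR,\quad r\in R.\tag{5.1}$$

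Define M₊ in the same way using only non-negative exponents. It has the analogous generators, with R₊ in place of R. Define M′₋ likewise, using p₁ and non-positive exponents.

*Step 2: each m ∈ M₊ acts as left multiplication by p₁(m), and each m′ ∈ M′₋ acts as right multiplication by πp₂(m′)⁻¹.*

It suffices to treat the generators (5.1) with $\xi=at^p$, where a ∈ 𝔪 and p ≥ 0, and with r ∈ R₊. For r = 0, use (4.2). Now add the monomials of r one at a time, in order of decreasing exponent.

Suppose that the operator obtained so far is left multiplication by the word

$$w=x_{-\alpha}(r')\,x_\alpha(at^p)\,x_{-\alpha}(-r'),$$

and that the next monomial is $bt^i$. Thus all exponents of r′ are ≥ i ≥ 0. Choose λ with α(λ) = −i. We must conjugate by $\Theta_\lambda X_{-\alpha}((b,b))\Theta_{-\lambda}$.

The word w is non-negative at 0 and −λ. The word $x_{-\alpha}(b)\,(\tau_{-\lambda}w)\,x_{-\alpha}(-b)$ is non-negative at 0 and λ. Applying (4.2) twice, we obtain left multiplication by ${}^{x_{-\alpha}(bt^i)}w$, as required. The proof for M′₋ is the same, with right multiplications and all inequalities reversed.

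*Step 3: the actions of M and M′ commute.*

We have $[M,M']\subset M\cap M'\subset K_2(D[t^{\mathbb Q}])$. By (Q1), the commutator pairing on M × M′ is bimultiplicative and invariant under conjugation. Write ⟨m, m′⟩ for the permutation of 𝒩 induced by [m, m′]. Let M₀ ⊂ M and M₀′ ⊂ M′ be generated by the root elements $x_\alpha((\xi,0))$ and $x_\beta((0,\xi'))$, respectively.

First, ⟨M₀, M₀′⟩ = 1. For α ≠ −β this follows from the Steinberg relations. For α = −β, conjugate by $\Theta_\lambda$ with α(λ) large. By Step 2, the two operators become a left and a right multiplication, so they commute.

By invariance, it remains to show that ⟨M, x′⟩ = 1 for $x'=x_\beta((0,\xi'))$. Let $v\in U_\Sigma(R)$ be a diagonal element, where Σ ∪ {β} lies in a positive system. Then ${}^{v^{-1}}x'\in M_0'$, so $\langle{}^vM_0,x'\rangle=1$. Every generator (5.1) is a product of elements of such groups ${}^vM_0$. This is immediate if α ≠ β, and it follows from the proof of Lemma 2.1(a) if α = β. Step 3 is proved.

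*Step 4: the extension.* Let Ñ be the group of permutations of 𝒩 generated by M and C. By (4.1) it is transitive. The group generated by M′ and C is also transitive, and it commutes with Ñ. Hence Ñ is simply transitive. It acts on N by left translations, so it is a central extension of N by C.

The diagonal St(R) acts on Ñ by conjugation. By (Q1), this action factors through E(R). The element $t^\lambda$ acts as conjugation by $\Theta_\lambda$, since the two have the same effect on every $X_\alpha(dt^r)$.

Each m ∈ M differs from the diagonal element p₁(m) by an element of M′. So Step 3 gives (a).

For v ∈ N₋, define s(v) by s(v)ω₀ = ω₀·v. By (4.1) and Step 2, right multiplication by v is the action of an element $m'_v\in M'_-$. It commutes with Ñ, so

$$s(v)s(v')\,\omega_0=s(v)(\omega_0\cdot v')=\omega_0\cdot vv'.$$

Thus s is a homomorphism. For g in the diagonal St(R₋),

$$({}^gs(v))\,\omega_0=({}^gm'_v)\,\omega_0=\omega_0\cdot{}^{\pi g}v,$$

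so s is equivariant. The last assertion of (b) follows from (4.2).

Finally, let j(g) be left multiplication by g. The map p₁: M₊ → St(R₊, 𝔪R₊) is onto and St(R₊)-equivariant. By Step 2, j therefore takes values in Ñ and is equivariant. Both sides of the formula in (c) are the operator $X_\alpha((a,0)t^r)$. ∎

## 6. A covering space that detects K₂

Put

$$F=A((t^{-1})),\qquad \mathbb F=\bigcup_eA((t^{-1/e})),\qquad \mathbb O=\bigcup_eA[[t^{-1/e}]].$$

For $\lambda\in\mathfrak a_{\mathbb Q}$, let $[\lambda]=t^\lambda G(\mathbb O)\in G(\mathbb F)/G(\mathbb O)$. The element $x_\alpha(\xi)$ fixes [λ] exactly when deg ξ ≤ α(λ).

The hyperplanes α = i, for α ∈ Φ and i ∈ ℤ, triangulate 𝔞. Identify each vertex λ with [λ]. Let 𝒳(A) be the simplicial complex formed by all E(F)-translates of the simplices of 𝔞.

For a field k, the stabiliser of a vertex [λ] in G(k((t⁻¹))) is the corresponding parahoric subgroup. So 𝒳(k) is the Bruhat–Tits building. We use the following standard facts [BT; AB, Chapters 8 and 11; Mo].

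* 𝒳(k) is contractible, and a closed alcove is a strict fundamental domain.
* The stabiliser in G(k[t, t⁻¹]) of a simplex of 𝔞 is generated by T(k) and the elements $x_\alpha(ct^i)$ which fix that simplex.
* The chambers containing a given panel in the wall α = i form a projective line. The group generated by $x_\alpha(kt^i)$ and $x_{-\alpha}(kt^{-i})$ acts on it as SL₂(k).

Put E₀ = E(A[t, t⁻¹]) and N₀ = E\*(A[t, t⁻¹]). Let Ñ₀ ⊂ Ñ be the preimage of N₀.

**Lemma 6.1.** *The complex 𝒳(A) is connected, and each of its simplices is an E₀-translate of a face of a fixed alcove. The simplices lying over a given simplex of 𝒳(k) form one N₀-orbit. If A is a valuation ring, then 𝒳(A) is contractible.*

*Proof.* The apartment 𝔞 is connected, and each generator of E(F) fixes one of its vertices. So 𝒳(A) is connected.

Write g ∈ E(F) as a product of root elements and truncate their parameters. This gives g₀ ∈ E₀ with g₀⁻¹g arbitrarily close to 1 in the t⁻¹-adic topology. So we can make g₀⁻¹g fix any given simplex of 𝔞. Since the affine Weyl group is represented in E₀, the second assertion follows.

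Suppose that gφ and g′φ′ have the same reduction, where g, g′ ∈ E₀ and φ, φ′ are faces of the fixed alcove. Then φ = φ′, and the reduction of g⁻¹g′ stabilises φ. Lifting the generators of the stabiliser, we find p ∈ E₀ which fixes φ and has the same reduction as g⁻¹g′. Then g′p⁻¹g⁻¹ lies in N₀ and carries gφ to g′φ.

Let A be a valuation ring with fraction field K. The map 𝒳(A) → 𝒳(K) is injective, since a series over A has the same degree over K. The elementary subgroup of SL₂(A) is transitive on ℙ¹(K). So every chamber of 𝒳(K) adjacent to the fixed alcove is an E₀-translate of it. Induction along galleries gives 𝒳(A) = 𝒳(K). ∎

A similar use of valuation rings occurs in work of Marquis and Mühlherr on Kac–Moody groups.

Write 𝒳 = 𝒳(A). Every vertex has the form x = g[0] with g ∈ E(R). Its stabiliser in N is ${}^gN_-$. Put

$$s_x({}^gv)={}^gs(v),\qquad v\in N_- .$$

By (4.1) and Proposition 5.1(b), this does not depend on g.

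Two vertices of one simplex have the form g[0] and g[λ]. By the last assertion of Proposition 5.1(b), their sections agree on the common stabiliser. The stabiliser $N_\sigma\subset N_0$ of a simplex σ fixes its vertices, because they have distinct reductions. We thus obtain sections $s_\sigma:N_\sigma\to\tilde N_0$. They are compatible with passage to faces. By Proposition 5.1(a), they are also compatible with conjugation in Ñ₀.

**Lemma 6.2.** *There is a principal C-covering 𝒴 → 𝒳 with an action of Ñ₀ which extends that of C and covers that of N₀, such that $s_\sigma(N_\sigma)$ fixes every simplex over σ.*

*Proof.* For each simplex a of 𝒳(k), let $\mathcal X_a$ be the set of simplices of 𝒳 over it. Choose $\sigma\in\mathcal X_a$ and put $\mathcal Y_a=\tilde N_0/s_\sigma(N_\sigma)$. By Lemma 6.1, this is a principal C-bundle over the set $\mathcal X_a$. A point over any $\sigma'\in\mathcal X_a$ has stabiliser $s_{\sigma'}(N_{\sigma'})$.

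Let b be a proper face of a. By compatibility of the sections, there are Ñ₀-equivariant maps $\mathcal Y_a\to\mathcal Y_b$ over the face map $\mathcal X_a\to\mathcal X_b$. The group C permutes these maps simply transitively. Choose one, $f_{ba}$.

For a chain of proper faces c ⊂ b ⊂ a, write

$$f_{cb}f_{ba}=\gamma(c,b,a)\,f_{ca},\qquad \gamma(c,b,a)\in C.$$

By associativity, γ is a 2-cocycle on the barycentric subdivision of 𝒳(k). This complex is contractible, so γ is a coboundary. After changing the $f_{ba}$ by elements of C, we have $f_{cb}f_{ba}=f_{ca}$.

Use the sets $\mathcal Y_a$ as sets of simplices and the $f_{ba}$ as face maps. The resulting complex 𝒴 covers 𝒳, because the face maps are bijective on fibres. ∎

**Proposition 6.3.** *Let A be local and g ∈ NK₂(A). The image of g in C(A) is trivial in each of the following cases:*

*(a) the image of g in St(F) comes from St(A[[t⁻¹]]);*

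*(b) A is a valuation ring.*

*In particular, C(V) = 1 for every valuation ring V.*

*Proof.* Let 𝒰 be the universal cover of 𝒳, and fix a lift of the apartment 𝔞 to 𝒰. For ξ ∈ F, lift $x_\alpha(\xi)$ to the unique automorphism of 𝒰 which fixes the lifted half-apartment α ≥ deg ξ.

All root elements occurring in one Steinberg relation fix a common point of the lifted apartment. So each relator lifts to a deck transformation with a fixed point, which is the identity. Thus St(F) acts on 𝒰.

In both cases g has a fixed point in 𝒰. In case (a), it fixes the lift of [0]. In case (b), we have 𝒰 = 𝒳 and π(g) = 1.

Choose a map q: 𝒰 → 𝒴 over 𝒳. By (Q2), g is trivial modulo 𝔪. So g is a product of elements

$$y={}^fx_\alpha(at^i),\qquad f\in\mathrm{St}(A[t]),\quad a\in\mathfrak m,\quad i\ge0.$$

For such a y, choose a vertex λ of 𝔞 with α(λ) = i, and put x = π(f)[λ]. Then y fixes a point of 𝒰 over x. By Proposition 5.1(c) we have $j(y)=s_x(\pi y)$, so j(y) fixes every point of 𝒴 over x.

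The maps q∘y and j(y)∘q therefore lift the same map 𝒰 → 𝒳 and agree at one point. Hence they are equal. Multiplying over the factors of g gives

$$q\circ g=j(g)\circ q .$$

So j(g) has a fixed point in 𝒴. But j(g) is the image of g in C, and C acts freely on 𝒴. ∎

## 7. Proof of Theorem 1

For any ring B, call g ∈ St(B[t]) *regular at infinity* if its image in St(B((t⁻¹))) comes from St(B[[t⁻¹]]). This property is preserved by base change. It is also preserved by substituting for t a monic polynomial f of positive degree. Indeed, f⁻¹ ∈ t⁻¹B[[t⁻¹]], so the substitution extends to power series and to Laurent series.

We claim that **g(1) = g(0) whenever g is regular at infinity**. The element g′ = g·g(0)⁻¹ is also regular at infinity. Its matrix lies in G(B[t]) ∩ G(B[[t⁻¹]]) = G(B), so g′ ∈ NK₂(B). By Proposition 6.3(a) and Lemma 4.1, g′ is trivial in C(B). Sending every $t^r$ to 1 proves the claim.

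(a) Necessity is clear. For sufficiency, Proposition 3.2(b), applied to g·g(0)⁻¹, lets us assume that A is local. Then g is regular at infinity. Hence so is

$$g\big(t^2+(y-1)t\big)\in\mathrm{St}(A[y][t]).$$

By the claim, its values at t = 1 and t = 0 agree. That is, g(y) = g(0) in St(A[y]).

(b) An element of St(A[t]) which dies in St(A[t, t⁻¹]) is constant by (a). Evaluating at t = 1 shows that it is trivial. By symmetry, St(A[t⁻¹]) also embeds in St(A[t, t⁻¹]).

Now apply Proposition 3.3 to A[t⁻¹] → A[[t⁻¹]] with h = t⁻¹. It shows that St(A[[t⁻¹]]) embeds in St(A((t⁻¹))). Hence so does its retract St(A). By (a), so does St(A[t]).

Both intersection statements follow from (a). The last assertion holds because a monic polynomial is invertible in A((t⁻¹)). ∎

## 8. Proofs of Theorem 2 and Corollary 3

For a valuation ring V with maximal ideal 𝔪, put $V(x)=V[x]_{\mathfrak m[x]}$. This is a valuation ring with the same value group.

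**Proposition 8.1.** *If V is a valuation ring of finite rank, then NK₂(V[x₁, …, x_n]) = 1 for all n.*

*Proof.* Use induction on the rank. For all V of the given rank, we first show by induction on n that C(V[x₁, …, x_n]) = 1. The case n = 0 is Proposition 6.3.

Let c ∈ C(V[x₁, …, x_n]). Let B be the ring obtained by inverting all monic polynomials of V[x₁], and let P be a maximal ideal of B.

* Suppose that 𝔭 = P ∩ V is not 𝔪. Then c dies over $V_{\mathfrak p}[x_1,\dots,x_n]$ by the induction on the rank. So it dies over $B_P$.
* Otherwise P ∩ V[x₁] contains 𝔪 and no monic polynomial, so it equals 𝔪[x₁]. Then c dies over V(x₁)[x₂, …, x_n] by the induction on n. So it dies over $B_P$.

By Lemma 4.1, c dies over B. Hence it dies after inverting a single monic polynomial in x₁. Theorem 1(b), with variable x₁ and coefficient ring $V[x_2,\dots,x_n][t^{\mathbb Q_{\ge0}}]$, gives c = 1.

Now put A = V[x₁, …, x_n] and let g ∈ NK₂(A). The element g(yt) ∈ NK₂(A[y]) dies in C(A[y]) = 1. Setting t = 1 gives g(y) = 1. ∎

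*Proof of Theorem 2.* By Proposition 3.2(b) and passage to filtered colimits, it suffices to show that NK₂ vanishes on smooth algebras over a valuation ring V. The intersections of V with the finitely generated subfields of its fraction field have finite rank, and a smooth algebra descends to one of them. So we may assume that V has finite rank.

By Proposition 3.2(b) again, it suffices to prove NK₂(S) = 1 for every local ring S of a smooth scheme over such a V. We use induction on the finite Krull dimension of S. After localising V, we may assume that V → S is local. Let k ⊂ κ be the residue fields.

Choose étale coordinates y₁, …, y_d for S over V. Some of their residues form a transcendence basis of κ over k. Adjoin those coordinates to V by the construction V ↦ V(x). We may thus assume that κ/k is finite. If now d = 0, then S is a local ring of an étale V-algebra. So it is a valuation ring of finite rank, and Proposition 8.1 applies.

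Let d ≥ 1, and let κ_s = k(θ) be the separable closure of k in κ. There is c ∈ κ_s with κ_s ⊂ k(ȳ₁ + c). For finite k, take c = θ − ȳ₁. For infinite k, the primitive element theorem gives such a c in kθ.

Lift the minimal polynomial of c to p ∈ V[T]. By one Newton step, c has a lift c̃ ∈ S with $p(\tilde c)\in\mathfrak m_S^2$. Then dc̃ = 0 in $\Omega_{S/V}\otimes\kappa$. So replacing y₁ by y₁ + c̃ again gives étale coordinates. Now κ is both separable and purely inseparable over k(ȳ₁, …, ȳ_d), so these fields are equal.

Thus S is local-étale, with the same residue field, over a local ring B of V[y₁, …, y_d]. By Propositions 8.1 and 3.2(c), NK₂(B) = 1. By the local structure of étale maps,

$$S=\big(B[T]/(f)\big)_{(\mathfrak m_B,T)},\qquad h=f(0)\in\mathfrak m_B,\quad f'(0)\in B^\times .$$

Hence S/hS = B/hB. If h = 0, then S = B and we are done. Otherwise h is not a zero divisor in the domain B or in the flat B-algebra S.

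The local rings of $S_h$ have smaller dimension than S. By induction and Proposition 3.2(b), $NK_2(S_h)=1$. Let g ∈ NK₂(S). By Proposition 3.3, g is the image of some g₀ ∈ St(B[t]) which dies over $B_h$. Since B embeds in $B_h$, we have g₀ ∈ K₂(B[t]) = K₂(B). So g is constant, and g = 1. ∎

*Proof of Corollary 3.* (a) Put P = O[t₁, …, t_n]. Splitthoff's theorem says that the Steinberg group of rank ≥ 3 over a finitely generated commutative ring is finitely presented [Sp]. We have G(O) = E(O) [Ma] and G(P) = G(O)E(P) [St1, St2]. So Theorem 2 gives

$$G(P)=\mathrm{St}(P)/K_2(O).$$

The group G(O) is finite or arithmetic, hence finitely presented, and St(O) is finitely generated. Therefore the central subgroup K₂(O) is finitely generated, and G(P) is finitely presented.

(b) Theorem 1(b) and Proposition 3.3 are the ℙ¹-gluing and weak affine Nisnevich excision properties of [LSV2, §2]. The last theorem of that section says that a finitary group-valued functor with these two properties is injective on R → Frac R, for every semilocal domain R geometrically regular over a field. Apply it over the prime field. ∎
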